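# Self-similarity without Separation or Choice

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Introduction to a general audience

Spread a map of a town on the ground in that town. Exactly one point of the map lies on the place it represents. One finds it by marking the map on the map, repeating this forever, and seeing what is left.

A universe of set theory is built in levels. Friedman discovered that a countable universe with an infinite descending chain of levels is often an exact copy of one of its own lower parts. We study when such a copy exists, and which lower parts the copying can leave unmoved. As with the map, the unmoved part will be what survives endless repetition.

### 1.2 Introduction for logicians

An embedding between models of set theory is *rank-initial* if its image is closed downwards in rank. It is *topless* if there are ordinals outside its image, but no least one. A *rank-cut* is a substructure whose inclusion has both properties.

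Friedman's embedding theorem [Fri73] was sharpened by Gorbow in [Gor18, Theorem 5.2.2] and [Gor20]; see [EM21] for later work. Gorbow's version concerns countable $M\models\mathrm{KP}^{\mathcal P}+\Sigma_1^{\mathcal P}$-Separation and $N\models\mathrm{KP}^{\mathcal P}$ with a common rank-cut $S$. It says that $M$ embeds rank-initially over $S$ below a given level of $N$ iff the models code the same subsets of $S$ and the $\Sigma_1^{\mathcal P}$-truths of $M$ about $S$ have witnesses below that level. In arithmetic, Dimitracopoulos and Paris [DP88], building on Lessan, replaced the corresponding hypothesis by conditions on end-extensions and on definability of the standard cut.

Our main result, Theorem 4.5, is a necessary and sufficient condition for a topless embedding between arbitrary countable models of $\mathrm R$, a bare theory of the cumulative hierarchy. For $\mathrm{KP}^{\mathcal P}$ it reduces to Gorbow's condition, so his Separation hypothesis can be deleted. In general that condition must be strengthened. We deduce exactly which countable models of $\mathrm R$ have a topless rank-initial self-embedding. Among models of $\mathrm{KP}^{\mathcal P}$, all the $\omega$-non-standard ones do, but not all the non-standard ones.

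Kaye, Kossak and Kotlarski [KKK91] and Bahrami and Enayat [BE18] described the cuts of models of arithmetic that are fixed-point sets of automorphisms and of self-embeddings. Gorbow carried both results over to set theory. His proof for self-embeddings [Gor18, Theorem 5.3.7] uses $\Sigma_1^{\mathcal P}$-Separation and, through his Lemma 5.3.5, Choice. His theorem for automorphisms [Gor18, Theorem 5.3.11] assumes $V=\mathrm{HOD}$. Both rest on the iterated ultrapowers of Gaifman [Gai76] and Enayat [Ena04], which need a global well-ordering; see the survey [Ena26].

In Section 5 we replace the ultrapowers by a back-and-forth construction that needs no choice. This gives a choiceless form of the Gaifman–Enayat automorphism theorem. In Section 6 it gives the self-embedding characterization for all countable models of $\mathrm R$, and the automorphism characterization for all countable recursively saturated models of $\mathrm{ZF}$.

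One would finally like to describe *all* fixed-point sets, not just the rank-initial ones. Bahrami [Bah24] has partial results in arithmetic. Theorem 6.4 shows that no Borel description exists, even for a single model: the family of fixed-point sets is complete analytic.

The categorical half of [Gor18] plays no role here.

## 2 Tour of the theories considered

A formula is $\Delta_0^{\mathcal P}$ if all its quantifiers are bounded by $\in$ or $\subseteq$. A $\Sigma_1^{\mathcal P}$-formula has the form $\exists w\,\delta$ with $\delta\in\Delta_0^{\mathcal P}$, and we call $w$ a *witness*. *Collection* always means $\Delta_0^{\mathcal P}$-Collection.

**Axioms 2.1 ($\mathrm R$).** The theory $\mathrm R$ consists of Extensionality, Pair, Union, Powerset, Infinity, Set Foundation, $\Delta_0^{\mathcal P}$-Separation, and the statements that $\langle V_\xi:\xi\le\alpha\rangle$ exists for each ordinal $\alpha$ and that each set lies in some $V_\alpha$.

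The theory $\mathrm{KP}^{\mathcal P}$ is $\mathrm R$ plus Collection and $\Pi_1^{\mathcal P}$-Foundation; see [Mat01]. If $\zeta>\omega$ is a limit ordinal, then $V_\zeta$ satisfies $\mathrm R$. Recursions whose values stay inside a given set can be carried out in $\mathrm R$, so satisfaction for set structures is available.

Call a relation *local* if one $\Delta_0^{\mathcal P}$-formula defines it from the extra parameter $\langle V_\xi:\xi\le\theta\rangle$, for any $\theta$ exceeding $\omega$ and the ranks of the arguments by a fixed standard number. For example, $V_\gamma\models\varphi(x)$ is local in $\gamma,\varphi,x$. Separation and the least-ordinal principle hold for local relations. If $\chi$ is local, then $\exists\gamma\,\chi$ is $\Sigma_1^{\mathcal P}$. We always write it so that the witness has rank above $\gamma$.

$\mathrm{GB}$ is Gödel–Bernays class theory without any form of choice.

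**Axioms 2.2 ($\mathrm{TP}$).** Let $T$ be a class of pairs $\langle\xi,q\rangle$ with $q\subseteq V_\xi$, in which every ordinal $\xi$ occurs. Suppose that $\langle\xi,q\rangle\in T$ implies $\langle\eta,q\cap V_\eta\rangle\in T$ for $\eta\le\xi$. Then there is a class $B$ with $\langle\xi,B\cap V_\xi\rangle\in T$ for all $\xi$.

Under Global Choice, $\mathrm{TP}$ is the usual axiom "Ord is weakly compact".

## 3 Non-standard models of set theory

All models in this section satisfy $\mathrm R$. We write $M_\alpha$ for the substructure of $M$ on the members of $V_\alpha^M$. A rank-initial embedding $i:M\to N$ is $\Delta_0^{\mathcal P}$-elementary, so it preserves local relations and maps $M_\alpha$ onto $N_{i(\alpha)}$. It is *over* $S$ if it fixes $S$ pointwise.

Let $S$ be a rank-cut of $M$. We write $\mu>S$ if $\mu$ is an ordinal outside $S$. An element $x\in M$ *codes* the set $x\cap S$ of its members in $S$. The *standard system* $\mathrm{SSy}_S(M)$ is $S$ with the coded sets as classes.

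Since there is no least $\mu>S$, the cut is closed under pairs and powersets, and any $\mu>S$ can be lowered by a standard finite amount while staying above $S$. If $M$ is non-standard, its well-founded part is a rank-cut, and it is fixed pointwise by every rank-initial self-embedding.

**Lemma 3.1 (Overspill).**

(a) If a local property holds of all ordinals in $S$, then it holds of all ordinals up to some $\mu>S$.

(b) If all members of $x\in M$ lie in $S$, then $x\in S$.

*Proof.* For (a), a least counterexample is not the least ordinal above $S$. For (b), if $\operatorname{rank}(x)>\mu>S$, then $x$ has a member of rank at least $\mu$. ∎

**Lemma 3.2.** Assume Collection. Let $C_\gamma$, for $\gamma\in\mathrm{Ord}$, be a local decreasing family of non-empty subsets of a set $D$. Then $\bigcap_\gamma C_\gamma\ne\varnothing$.

*Proof.* Otherwise Collection bounds the stages at which the members of $D$ drop out. ∎

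**Definition 3.3.** A rank-cut $S$ is *strong* if for each ordinal-valued function $f\in M$ there is $\nu>S$ such that, for all $s\in S\cap\operatorname{dom}f$, either $f(s)\in S$ or $f(s)>\nu$.

**Remark 3.4.** In [Gor18] this is required only of functions on ordinals, though it is applied to functions on $S$ in the proof of Lemma 5.3.4 there. The two notions differ in general. Adding $\mu>S$ Cohen reals to a model of ZFC preserves the ordinal version, by the chain condition, and destroys ours.

They agree if $M\models\mathrm{KP}^{\mathcal P}$ and $S\prec_{\Sigma_1^{\mathcal P}}M$, which covers the fixed-point theorems that we improve. To see this, let $e_\xi$ enumerate $f[V_\xi]$ increasingly. For $\xi\in S$, the prewellordering that $f$ induces on $V_\xi\cap\operatorname{dom}f$ lies in $S$, and hence so does its length. Also, $S$ is closed under Gödel pairing. Now apply the ordinal version to $\langle\xi,\eta\rangle\mapsto e_\xi(\eta)$.

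The first case of the next lemma also follows from the theorem of McKenzie and Enayat [ME22] that $\mathrm{KP}^{\mathcal P}$ proves $\Sigma_1^{\mathcal P}$-Foundation. The last step of the proof is the coding trick of [CM90].

**Lemma 3.5.** Let $M$ satisfy Collection. Suppose that $M\models\mathrm{KP}^{\mathcal P}$, or that $M$ is $\omega$-standard, or that $S$ is strong and $\omega^M\in S$. Then $\{\mu:\mu>S\}$ is not $\Sigma_1^{\mathcal P}$-definable in $M$ with parameters.

*Proof.* Suppose that $\exists w\,\delta(w,\xi)$ defines it, and fix $\nu>S$. Let $f(\gamma)$ be the least $\xi$ such that $\xi=\nu$ or $\exists w\in V_\gamma\,\delta(w,\xi)$. Then $f$ is non-increasing, and its values are downwards cofinal among the ordinals above $S$. In particular, each $F_\gamma=f[\gamma+1]$ is finite in $M$.

The $\Sigma_1^{\mathcal P}$-class $I=\{k\in\omega^M:\exists\gamma\ |F_\gamma|\ge k\}$ contains $0$ and is closed under successor. It is not all of $\omega^M$, since Collection would then make some $F_\gamma$ infinite. This is impossible in the first two cases.

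In the third case, take $k\in\omega^M\setminus I$. By Lemma 3.2, some $F\subseteq\nu+1$ with $|F|\le k$ includes every $F_\gamma$. An enumeration of $F$ contradicts strongness. ∎

The following argument is that of [BE18] and [Gor18].

**Lemma 3.6.** Let $i$ be a rank-initial self-embedding of $M$ whose fixed-point set $S=\mathrm{Fix}(i)$ is proper and rank-initial. Then $S$ is a strong rank-cut and $S\prec_{\Sigma_1^{\mathcal P}}M$. In particular, $\omega^M\in S$.

*Proof.* A least ordinal outside $S$ would be fixed, so $S$ is a rank-cut.

Let $f\in M$ be an ordinal-valued function. For $s\in S\cap\operatorname{dom}f$, we have $f(s)\in S$ iff $f(s)=i(f)(s)$. So for every $\xi\in S$, each $z\in V_\xi\cap\operatorname{dom}f$ satisfies $f(z)=i(f)(z)$ or $f(z)>\xi$. Overspill gives strongness.

Finally, if a $\Sigma_1^{\mathcal P}$-statement with parameters in $S$ is true, then the least rank of a witness is fixed by $i$, and so lies in $S$. ∎

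## 4 Embeddings between models of set theory

Let $M,N\models\mathrm R$ have a common rank-cut $S$, and let $\beta>S$ be an ordinal of $N$. The letters $a,b$ denote tuples of standard finite length. For a $\Sigma_1^{\mathcal P}$-formula $\sigma(\vec x,z)=\exists w\,\delta(w,\vec x,z)$, put
$$\sigma_\beta(b)=\{s\in S: N\models\exists w\in V_\beta\ \delta(w,b,s)\}.$$

**Definition 4.1.** Let $a\in M$ and $b\in N$.

- $a\rightsquigarrow_\beta b$ means that for every $\sigma$, each $s\in S$ with $M\models\sigma(a,s)$ belongs to $\sigma_\beta(b)$.
- $a\rightsquigarrow^+_\beta b$ means that for every $\sigma$, and every $e\in M$ with $\sigma_\beta(b)\subseteq e\cap S$, there is $\mu>S$ such that $M\models\forall z\in V_\mu\,(\sigma(a,z)\to z\in e)$.

The first relation is the one used by Friedman and Gorbow. The second asks that it persist a little beyond $S$. If $\mathrm{SSy}_S(M)=\mathrm{SSy}_S(N)$, then the second implies the first, as one sees by letting $e$ code $\sigma_\beta(b)$.

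We work with internal types. With $\varphi$ ranging over the formulae of the model, put
$$t(a,\gamma)=\{\langle\varphi,z\rangle:\exists\gamma'\le\gamma\ (a,z\in V_{\gamma'}\wedge V_{\gamma'}\models\varphi(a,z))\},\qquad t_\xi(a,\gamma)=t(a,\gamma)\cap V_\xi.$$
These sets are local and increase with $\gamma$. The $\Sigma_1^{\mathcal P}$-class $t_\xi(a)=\bigcup_\gamma t_\xi(a,\gamma)$ is the *$\Sigma_1^{\mathcal P}$-type of $a$ over $V_\xi$*. Under Collection, it is a set iff it equals $t_\xi(a,\alpha)$ for some $\alpha$.

**Lemma 4.2.** Suppose that $b\in N_\beta$, that $d\in M$ codes $t(b,\beta)\cap S$, and that $t_\mu(a)\subseteq d$ for some $\mu>S$. Then $a\rightsquigarrow^+_\beta b$.

*Proof.* Let $\sigma$ and $e$ be as in the definition. For $s\in S$, we have $\langle\sigma,s\rangle\in d$ iff $s\in\sigma_\beta(b)$. By Overspill there is $\mu'>S$ with $\mu'+2\le\mu$ such that $\forall z\in V_{\mu'}(\langle\sigma,z\rangle\in d\to z\in e)$. If $z\in V_{\mu'}$ and $\sigma(a,z)$ holds, then $\langle\sigma,z\rangle\in t_\mu(a)\subseteq d$, so $z\in e$. ∎

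**Lemma 4.3.** Let $i:M\to N$ be rank-initial over $S$, with $i(M)\subseteq N_\beta$. Then $\mathrm{SSy}_S(M)=\mathrm{SSy}_S(N)$, and $a\rightsquigarrow^+_\beta i(a)$ for all $a$. If $i$ is topless, then $M$ satisfies Collection.

*Proof.* Fix $\theta>S$ in $M$. Every subset of $V_{i(\theta)}$ in $N$ is a value of $i$, so the coded sets agree.

Given $\sigma$ and $e$, let $e_0$ be the preimage of $\{z\in V_{i(\theta)}:\exists w\in V_\beta\,\delta(w,i(a),z)\}$. It codes $\sigma_\beta(i(a))$, and it contains every $z\in V_\theta$ with $M\models\sigma(a,z)$. By Overspill, $e_0\cap V_\mu\subseteq e$ for some $\mu$ with $S<\mu\le\theta$, as required.

For the last claim, identify $M$ with its image and suppose that $M\models\forall x\in d\,\exists y\,\delta$. The least $\gamma$ with $N\models\forall x\in d\,\exists y\in V_\gamma\,\delta$ is at most every ordinal outside $M$. By toplessness it lies in $M$. ∎

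The next lemma is where Separation is avoided. We do not try to code a type of $M$. Instead, as in [DP88], we look for a coded type that includes it.

**Lemma 4.4.** Suppose that $M$ satisfies Collection, that $\mathrm{SSy}_S(M)=\mathrm{SSy}_S(N)$, and that $a\rightsquigarrow^+_\beta b$.

(a) For each $a'\in M$ there is $b'\in N$ with $aa'\rightsquigarrow^+_\beta bb'$.

(b) For each $b'\in N$ of rank at most that of some coordinate $b_k$, there is $a'\in M$ with $aa'\rightsquigarrow^+_\beta bb'$.

*Proof.* Fix $\theta>S$ in $M$. Note that $b\in N_\beta$, as seen from the formulae $\exists w\,(w=x_k)$.

(a) In $N$, form $T=\{\langle\xi,t_\xi(by,\beta)\rangle:\xi<\beta,\ y\in V_\beta\}$, and let $T'\in M$ code $T\cap S$. In $M$, call $q\subseteq V_\xi$ a *$\xi$-node* if $\langle\eta,q\cap V_\eta\rangle\in T'$ for all $\eta\le\xi$. For $\xi\in S$, the $\xi$-nodes are exactly the sets $t_\xi(by,\beta)$ with $y\in N_\beta$. Put
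$$e=\{\langle\xi,r\rangle:\xi<\theta\text{ and }r\text{ is a subset of a }\xi\text{-node}\}.$$

Let $\sigma(\vec x,z)$ say that $z=\langle\xi,r\rangle$, where $r\subseteq t_\xi(\vec xy,\gamma)$ for some $\gamma$ and some $y\in V_\gamma$. Then $\sigma_\beta(b)\subseteq e$. So there is $\mu>S$ such that $e$ contains every $z\in V_{\mu+3}$ with $M\models\sigma(a,z)$. In particular, for each $\gamma$ the set $t_\mu(aa',\gamma)$ is included in a $\mu$-node. By Lemma 3.2, a single $\mu$-node $q$ includes $t_\mu(aa')$.

Let $q'\in N$ code $q\cap S$. For each $\xi\in S$, there is $y\in N_\beta$ with $t_\xi(by,\beta)=q'\cap V_\xi$. By Overspill in $N$, there is $b'\in N_\beta$ with $t(bb',\beta)\cap S=q\cap S$. Now apply Lemma 4.2.

(b) Let $q\in M$ code $t(bb',\beta)\cap S$, and put $e=\{z\in V_\theta:z\cap q\ne\varnothing\}$. Let $\sigma(\vec x,z)$ say that for some $\gamma$, the set $z$ meets $t(\vec xy,\gamma)$ for every $y$ of rank at most $\operatorname{rank}(x_k)$. Taking $y=b'$ shows that $\sigma_\beta(b)\subseteq e$.

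Since $V_\mu\setminus q$ is never in $e$, there is $\mu>S$ for which $\sigma(a,V_\mu\setminus q)$ fails. So for each $\gamma$, some $y$ of rank at most $\operatorname{rank}(a_k)$ satisfies $t_\mu(ay,\gamma)\subseteq q$. By Lemma 3.2, one $y=a'$ works for all $\gamma$. Apply Lemma 4.2. ∎

**Theorem 4.5 (Friedman-style).** Let $M,N\models\mathrm R$ be countable, with a common rank-cut $S$. Let $m_0\in M$ and $n_0\in N$, and let $\beta>S$ be an ordinal of $N$. The following are equivalent:

(a) There is a topless rank-initial embedding $i:M\to N$ over $S$, with $i(m_0)=n_0$ and $i(M)\subseteq N_\beta$.

(b) $M$ satisfies Collection, $\mathrm{SSy}_S(M)=\mathrm{SSy}_S(N)$, and $m_0\rightsquigarrow^+_\beta n_0$.

If $M$ satisfies Collection, then "topless" may be omitted from (a). If $M\models\mathrm{KP}^{\mathcal P}$, or $M$ is $\omega$-standard, or $S$ is strong in $M$ and contains $\omega^M$, then $\rightsquigarrow^+_\beta$ may be replaced by $\rightsquigarrow_\beta$ in (b).

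*Proof.* Lemma 4.3 gives (a) ⇒ (b), and it uses toplessness only to obtain Collection. Assume (b).

*Step 1: an embedding.* Suppose that $a\rightsquigarrow^+_{\beta'}b$. Apply the two parts of Lemma 4.4 alternately, along enumerations of $M$ and $N$ that list each element infinitely often. The relation $\rightsquigarrow_{\beta'}$ preserves quantifier-free formulae with parameters in $S$. So the result is a rank-initial embedding over $S$ that sends $a$ to $b$ and has its image in $N_{\beta'}$.

*Step 2: toplessness.* As in [Gor18], we organize the construction by dense sets. A *condition* is a pair $(p,\beta')$, where $\beta'\le\beta$ and $p$ is a finite part of a rank-initial embedding over $S$ with image in $N_{\beta'}$. Conditions are extended by enlarging $p$ and lowering $\beta'$. By Step 1, $(\{m_0\mapsto n_0\},\beta)$ is a condition.

It is clearly dense to put a given element in the domain. It is also dense to put a given element in the range, once its rank is at most that of a value. We claim that for each ordinal $\lambda$ of $N$, the set
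$$\mathcal E_\lambda=\{(p,\beta'):\lambda\in\operatorname{ran}p\text{ or }\beta'<\lambda\}$$
is dense.

Let $i$ witness that $(p,\beta')$ is a condition, and let $a$ list $\operatorname{dom}p$. The only non-trivial case is $i(M)=N_\lambda$. Fix $\theta>S$ in $M$. The set $\bigcup_{\gamma<\lambda}t_{i(\theta)}(i(a),\gamma)$ of $N$ is a value of $i$, and its preimage is $t_\theta(a)$. By Collection, $t_\theta(a)=t_\theta(a,\alpha)$ for some $\alpha>S$ with $a\in M_\alpha$. Since $t(a,\alpha)$ codes $t(i(a),i(\alpha))\cap S$, Lemma 4.2 gives $a\rightsquigarrow^+_{i(\alpha)}i(a)$. By Step 1, $(p,i(\alpha))$ is a condition, and it lies in $\mathcal E_\lambda$.

A descending sequence of conditions meeting all these dense sets yields an embedding as in (a).

For the last assertion, assume Collection and $a\rightsquigarrow_\beta b$, and let $\sigma,e$ be given. The $\Sigma_1^{\mathcal P}$-statement $\exists z\in V_\xi\,(\sigma(a,z)\wedge z\notin e)$ fails for all $\xi\in S$. By Lemma 3.5 it fails for some $\xi>S$. Thus $a\rightsquigarrow^+_\beta b$. ∎

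**Theorem 4.6.** Let $M\models\mathrm R$ be countable, let $S$ be a rank-cut, and let $a\in M$. The following are equivalent:

(a) Some topless rank-initial self-embedding of $M$ over $S$ fixes $a$.

(b) $M$ satisfies Collection, and $t_\mu(a)$ is a set for some $\mu>S$.

In particular, $M$ has a topless rank-initial self-embedding iff it satisfies Collection and $t_\mu(\varnothing)$ is a set for some non-standard ordinal $\mu$.

*Proof.* Under (b), Lemma 4.2 gives $a\rightsquigarrow^+_\alpha a$ for large $\alpha$, so Theorem 4.5 applies.

Conversely, any proper rank-initial self-embedding over $S$ that fixes $a$ gives $a\rightsquigarrow^+_\beta a$ for some $\beta$. Apply this to the formula $\exists\gamma\ z\in t(\vec x,\gamma)$, with $e=t(a,\beta)$. We get $t_\mu(a)=t_\mu(a,\beta)$ for some $\mu>S$. Collection follows from toplessness, by Lemma 4.3.

For the last sentence, take $S$ to be the well-founded part. ∎

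Under Separation, Gorbow obtains continuum many images. The general situation is a dichotomy.

**Corollary 4.7.** Assume the conditions of Theorem 4.5. If for every $a\in M$ there is $\mu>S$ such that $t_\mu(a)$ is a set, then the embeddings in 4.5(a) have continuum many images. Otherwise they have only countably many.

*Proof.* In the first case, let $i$ witness a condition $(p,\beta')$, and choose $\alpha$ for its domain as in Step 2. Then $(p,i(\alpha))$ and $(p\cup\{\alpha\mapsto i(\alpha)\},\beta')$ are both conditions. One excludes $i(\alpha)$ from the image, and the other includes it. Build a binary tree of conditions that meets the dense sets along every branch.

In the second case, take $a$ for which there is no such $\mu$. If $i(a)=i'(a)$ and $i'(M)\subsetneq i(M)$, then $i^{-1}i'$ is a proper rank-initial self-embedding over $S$ fixing $a$. This contradicts the proof of Theorem 4.6. So $i(a)$ determines $i(M)$. ∎

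**Examples 4.8.**

(a) *Every countable $\omega$-non-standard model of $\mathrm{KP}^{\mathcal P}$ has a topless rank-initial self-embedding.* Let $\mu$ be a non-standard integer. By $\Sigma_1^{\mathcal P}$-induction on $\omega$, the finite number $|t_\mu(a,\gamma)|$ attains a maximum as $\gamma$ varies. So $t_\mu(a)$ is a set.

(b) *Some countable non-standard model of $\mathrm{KP}^{\mathcal P}$ has no proper rank-initial self-embedding.* By [Fri73, Theorem 2.6], $\mathrm{KP}^{\mathcal P}$ has a countable transitive model of height $\omega_1^{\mathrm{CK}}$. It satisfies "every ordinal is the order type of a recursive well-ordering". By $\Sigma^1_1$-boundedness, $\mathrm{KP}^{\mathcal P}$ together with this sentence has an ill-founded countable $\omega$-model. A rank-initial self-embedding of it fixes the recursive relations. Hence it fixes every ordinal, and is onto.

(c) *In general, $\rightsquigarrow^+$ cannot be replaced by $\rightsquigarrow$.* Take a countable arithmetically saturated $M^*\models\mathrm{ZF}$ and a non-standard integer $k$ in it. Let $M$ be the union of the $M^*_{\omega+n}$ for which $n<k$ and $k-n$ is non-standard. Being a rank-cut, $M$ satisfies $\mathrm R$ and Collection. Let $S$ be its well-founded part.

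To each $\sigma$ and $s\in S$ assign the number $k-n$, where $n\le k$ is least such that $\sigma(k,s)$ has a witness in $V_{\omega+n}$, if there is one. This assignment is coded in $M^*$. The standard cut is strong, so the non-standard values have a non-standard lower bound $l$. Hence $k\rightsquigarrow_{\omega+(k-l)}k$ in $M$.

But a rank-initial self-embedding of $M$ that fixes $k$ permutes the $n<k$ with $k-n$ non-standard. It is therefore onto.

## 5 Strong rank-cuts with special self-embeddings

We begin with a choiceless form of [Gor18, Theorem 5.3.3], whose arithmetic original is in [KP77].

**Theorem 5.1 (Kirby–Paris-style).** Let $S$ be a rank-cut of $M\models\mathrm R$, with $\omega^M\in S$. The following are equivalent:

(a) $S$ is strong.

(b) $\mathrm{SSy}_S(M)\models\mathrm{GB}$.

(c) $\mathrm{SSy}_S(M)\models\mathrm{GB}+\mathrm{TP}$.

*Proof.* (a) ⇒ (b): For Comprehension, the only issue is that coded relations be closed under projection. Given $X\in M$, let $f(z)$ be the least rank of a $y$ with $\langle z,y\rangle\in X$, and take $\nu$ from strongness. For $z\in S$, there is such a $y$ in $S$ iff $f(z)\le\nu$.

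If $X$ codes a function with domain $d\in S$, then $f[d]\in S$ by Lemma 3.1(b). This gives Replacement. The other axioms are inherited from $M$.

(b) ⇒ (a): Given $f$, the class $\operatorname{dom}(f\cap S)$ has a code $d$. For all $\xi\in S$, every $z\in V_\xi\cap\operatorname{dom}f$ outside $d$ has $f(z)>\xi$. Apply Overspill.

(b) ⇒ (c): Let $T'$ code a tree. By Overspill there are $\mu>S$ and $q\subseteq V_\mu$ with $\langle\eta,q\cap V_\eta\rangle\in T'$ for all $\eta\le\mu$. Then $q$ codes a branch. ∎

Until Corollary 5.5, fix a countable $M\models\mathrm R$ and a strong rank-cut $S$ containing $\omega^M$. The next lemma resembles Enayat's analysis of conservative end-extensions in [Ena24].

**Lemma 5.2.** There are a limit ordinal $\gamma>S$ and a set $C\in M$ of limit ordinals between $\omega$ and $\gamma$, such that $C\cap S$ is cofinal in $S$ and $M_\zeta\prec M_\gamma$ for all $\zeta\in C$. Consequently, $S\prec M_\gamma$.

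*Proof.* First, let $g\in M$ be any function that maps the ordinals of $S$ to ordinals of $S$. We claim that the limit ordinals in $S$ closed under $g$ are cofinal in $S$. Starting from $\zeta_0\in S$, let $\zeta_{n+1}$ be the least ordinal above $\zeta_n$ and all of $g[\zeta_n+1]$, truncated at some fixed ordinal above $S$. By strongness, $\{n\in\omega^M:\zeta_n\in S\}$ is a set of $M$. It is inductive by Lemma 3.1(b), so it is all of $\omega^M$. By Lemma 3.1(b) again, $\sup_n\zeta_n\in S$. This proves the claim.

In particular, there is a limit ordinal $\lambda>S$. Let $D_\xi$ consist of $\lambda$ and the ordinals definable in $V_\lambda$, by formulae of $M$, from a parameter in $V_\xi$. By strongness there is $\nu$ with $S<\nu<\lambda$ such that $D_\xi\setminus S=D_\xi\setminus\nu$ for all $\xi\in S$.

The function $h(\xi)=\min(D_\xi\setminus\nu)$ is non-increasing. So the set $F$ of places where it takes a new value is finite in $M$. Strongness, applied to an enumeration of $F$, shows that $F\cap S$ is a set of $M$, and hence an element of $S$. Thus $h$ has a constant value $\gamma$ on a final segment of the ordinals of $S$.

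By the choice of $\gamma$, every ordinal below $\gamma$ that is definable in $V_\lambda$ from elements of $S$, and from $\gamma$ if $\gamma<\lambda$, lies in $S$. So $\gamma$ is a limit ordinal. Moreover, if $z\in S$ and $V_\gamma\models\exists x\,\varphi(x,z)$, then the least rank of a witness lies in $S$.

Let $g(\xi)$ be the strict supremum of these least ranks, over all $\varphi$ and all $z\in V_\xi$. Then $g$ maps the ordinals of $S$ into $S$. Let $C$ be the set of limit ordinals between $\omega$ and $\gamma$ that are closed under $g$. The claim and the Tarski test finish the proof. ∎

We now use Ehrenfeucht–Fraïssé types, computed in $M$. For $\zeta\in C$, a finite sequence $a$ from $V_\zeta$, and $\omega\le\xi<\gamma$, define
$$\tau_\xi(\zeta,a)=\Big\langle\{\langle\varphi,z\rangle:z\in V_\xi\cap V_\zeta,\ V_\zeta\models\varphi(a,z)\},\ \{\langle\eta,\tau_\eta(\zeta,ax)\rangle:\omega\le\eta<\xi,\ x\in V_\zeta\}\Big\rangle.$$
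By induction, $\tau_\xi(\zeta,a)$ has rank below $\xi+\omega$. So the recursion stays inside $V_\gamma$, and $\tau_\xi(\zeta,a)\in S$ whenever $\xi\in S$. Also, $\tau_\xi$ determines $\tau_\eta$ for $\eta<\xi$.

For $\zeta,\zeta'\in C\setminus S$, write $(\zeta,a)\equiv(\zeta',b)$ if $\tau_\xi(\zeta,a)=\tau_\xi(\zeta',b)$ for all infinite $\xi\in S$. This equivalence relation preserves formulae with parameters in $S$. By induction on $\xi$ inside $M$, it is unaffected by permuting or deleting corresponding coordinates.

**Lemma 5.3.**

(a) If $(\zeta,a)\equiv(\zeta',b)$ and $x\in M_\zeta$, then $(\zeta,ax)\equiv(\zeta',by)$ for some $y$. If $x\in S$, then $y=x$.

(b) For each $(\zeta,a)$ there is an ordinal $\nu(\zeta,a)$, above $S$ and at most $\zeta$, with the following property. If $\alpha<\nu(\zeta,a)$ and $(\zeta,a)\equiv(\zeta',b)$, then below every $\nu'>S$ there is $\alpha'$ with $(\zeta,a\alpha)\equiv(\zeta',b\alpha')$.

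*Proof.* (a) For infinite $\xi\in S$, equality of the types $\tau_{\xi+1}$ gives $y\in V_{\zeta'}$ with $\tau_\xi(\zeta,ax)=\tau_\xi(\zeta',by)$. Apply Overspill. The last sentence follows from the formula $x=z$.

(b) Apply strongness to the function sending $\langle\xi,u\rangle$ to the least $\alpha<\zeta$ with $\tau_\xi(\zeta,a\alpha)=u$. Let $\nu(\zeta,a)\le\zeta$ be the resulting bound. If $\alpha<\nu(\zeta,a)$, then for each infinite $\xi\in S$ there is an ordinal $\eta\in S$ with
$$\tau_\xi(\zeta,a\alpha)=\tau_\xi(\zeta,a\eta)=\tau_\xi(\zeta',b\eta).$$
The second equality holds by (a). Now apply Overspill to the statement $\exists\alpha'<\min(\nu',\zeta')\ \tau_\xi(\zeta,a\alpha)=\tau_\xi(\zeta',b\alpha')$. ∎

To move every set outside $S$, we shall control just one orbit, making it descend all the way to $S$.

**Theorem 5.4 (Contraction).** There are limit ordinals $S<\beta'<\beta$ with $S\prec M_{\beta'}\prec M_\beta$, and an isomorphism $j:M_\beta\to M_{\beta'}$ over $S$, such that
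$$\bigcap_{n}j^n(M_\beta)=S.$$

*Proof.* Apply strongness to the function sending $\langle\xi,u\rangle$ to the least $\zeta\in C$ with $\tau_\xi(\zeta,\varnothing)=u$. By Overspill, there is $\beta\in C\setminus S$ below the resulting bound. Then for each infinite $\xi\in S$, some $\zeta\in C\cap S$ has $\tau_\xi(\zeta,\varnothing)=\tau_\xi(\beta,\varnothing)$.

By Overspill, some $\beta'\in C$ below $\nu(\beta,\varnothing)$ has $\tau_\xi(\beta',\varnothing)=\tau_\xi(\beta,\varnothing)$ for all infinite $\xi\in S$. These types record $V_\xi\cap V_{\beta'}$, so $\beta'>S$. Thus $(\beta,\varnothing)\equiv(\beta',\varnothing)$.

Given $(\beta,a)\equiv(\beta',b)$, call an ordinal $\alpha<\beta$ *loose* for $a\mapsto b$ if below every $\nu>S$ there is $\alpha'$ with $(\beta,a\alpha)\equiv(\beta',b\alpha')$. Enumerate $M_\beta$, $M_{\beta'}$ and the ordinals above $S$ as $(x_n)$, $(y_n)$ and $(\nu_n)$.

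We construct $(\beta,a_n)\equiv(\beta',b_n)$ and an ordinal $\alpha_n$ that is loose for $a_n\mapsto b_n$. Start with the empty tuples and $\alpha_0=\beta'$, which is loose by Lemma 5.3(b).

*Back.* By looseness, choose $\alpha'<\nu(\beta',b_ny_n)$ with $(\beta,a_n\alpha_n)\equiv(\beta',b_n\alpha')$. By Lemma 5.3(a), choose $x$ with
$$(\beta,a_nx\alpha_n)\equiv(\beta',b_ny_n\alpha').$$
Apply Lemma 5.3(b) with $(\beta',b_ny_n)$ on both sides. It shows that $\alpha'$ can be replaced here by an ordinal below any given $\nu>S$. So $\alpha_n$ is loose for $a_nx\mapsto b_ny_n$.

*Forth.* Put $a_{n+1}=a_nx\alpha_nx_n$. By looseness, choose $\alpha_{n+1}$ below both $\nu_n$ and $\nu(\beta,a_{n+1})$, with
$$(\beta,a_nx\alpha_n)\equiv(\beta',b_ny_n\alpha_{n+1}).$$
By Lemma 5.3(a), extend the right-hand tuple to $b_{n+1}$ so that $(\beta,a_{n+1})\equiv(\beta',b_{n+1})$. By Lemma 5.3(b), $\alpha_{n+1}$ is loose for $a_{n+1}\mapsto b_{n+1}$.

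The union of the maps $a_n\mapsto b_n$ is an isomorphism $j:M_\beta\to M_{\beta'}$ over $S$, with $j(\alpha_n)=\alpha_{n+1}$. Hence $j^{n+1}(M_\beta)=M_{\alpha_n}$. Since $S<\alpha_{n+1}<\nu_n$, the intersection of these structures is $S$. The elementarity claims follow from Lemma 5.2. ∎

**Corollary 5.5.** There is a countable $N\succ S$ in which $S$ is a rank-cut, with $\mathrm{SSy}_S(N)=\mathrm{SSy}_S(M)$, and with an automorphism whose fixed-point set is $S$. Moreover, $N_\lambda\prec N$ for cofinally many $\lambda$.

*Proof.* Let $N$ be the direct limit of $M_\beta\xrightarrow{j}M_\beta\xrightarrow{j}\cdots$. It is the union of an elementary chain $M_\beta=N^0\prec N^1\prec\cdots$, in which each model is a level of the next. The map $j$ extends to an automorphism of $N$ sending $N^{k+1}$ onto $N^k$. A fixed point lies in some $N^k$, hence in every $j^n(M_\beta)$, and hence in $S$. ∎

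**Theorem 5.6 (Gaifman-style).** For a countable two-sorted structure $(S,\mathcal A)$, the following are equivalent:

(a) $(S,\mathcal A)\models\mathrm{GB}+\mathrm{TP}$.

(b) $S$ is an elementary rank-cut of some $N\models\mathrm{ZF}$, such that $\mathrm{SSy}_S(N)=(S,\mathcal A)$ and some automorphism of $N$ has fixed-point set $S$.

*Proof.* (b) ⇒ (a) follows from Lemma 3.6 and Theorem 5.1.

Assume (a). By Theorem 5.1 and Corollary 5.5, it suffices to find a countable $M\succ S$ in which $S$ is a rank-cut with coded sets $\mathcal A$. We use a Henkin construction, in the language with a predicate for each class, a constant for each element of $S$, and new constants $c_0,c_1,\dots$.

A *condition* is a decreasing sequence $(X_\xi)_{\xi\in\mathrm{Ord}}$ of non-empty classes of $n$-tuples, coded in $\mathcal A$. It asserts the sentences $\langle c_0,\dots,c_{n-1}\rangle\in X_\xi$ for all ordinals $\xi$ of $S$. Start with $X_\xi=\mathrm{Ord}\setminus\xi$. Conditions can be refined in three ways.

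1. Given a formula $\psi(\vec x,z)$, let $T$ consist of the pairs $\langle\xi,q\rangle$ such that every $X_\eta$ contains some $\vec x$ with $\{z\in V_\xi:\psi(\vec x,z)\}=q$. By Replacement, every $\xi$ occurs. Take a branch $B$, and refine $X_\xi$ by requiring $\forall z\in V_\xi\,(\psi(\vec x,z)\leftrightarrow z\in B)$.

2. Given $\psi(\vec x,y)$, add a coordinate $y$ and require $\exists y'\,\psi(\vec x,y')\to\psi(\vec x,y)$.

3. Given $k$, suppose that each $X_\xi$ contains a tuple in which $x_k$ is an ordinal above $\xi$. Add a coordinate $y$, and require in $X_\xi$ that $x_k$ and $y$ be ordinals with $\xi\le y<x_k$.

Carry out all these tasks along an $\omega$-sequence of conditions. The asserted sentences are finitely satisfiable in $S$. By (1) and (2), together with the elementary diagram they generate a complete Henkin theory. Let $M$ be its canonical model.

Apply (1) to the formula $z\in x_k$. We obtain $B\in\mathcal A$ with $c_k\cap V_\xi=B\cap V_\xi\in S$ for all $\xi\in S$. So $S$ is rank-initial in $M$, and every coded set is in $\mathcal A$. By (3), $S$ is a rank-cut. Finally, each $X\in\mathcal A$ is coded by $X\cap V_{c_0}$. ∎

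## 6 Characterizations

**Theorem 6.1 (Bahrami–Enayat-style).** Let $M\models\mathrm R$ be countable, and let $S$ be a proper rank-initial substructure. The following are equivalent:

(a) $S=\mathrm{Fix}(i)$ for some topless rank-initial self-embedding $i$.

(a′) $S=\bigcap_ni^n(M)$ for some topless rank-initial self-embedding $i$ over $S$.

(b) $M$ satisfies Collection, $S$ is a strong rank-cut, and $S\prec_{\Sigma_1^{\mathcal P}}M$.

If $M$ satisfies Collection, in particular if $M\models\mathrm{KP}^{\mathcal P}$, then "topless" may be omitted from (a).

*Proof.* (a′) ⇒ (a) is clear. Lemmata 3.6 and 4.3 give (a) ⇒ (b), and they use toplessness only to obtain Collection.

Assume (b), and take $\beta$ and $j$ from Theorem 5.4. Every true $\Sigma_1^{\mathcal P}$-statement about $S$ has a witness in $S$, so $\varnothing\rightsquigarrow_\beta\varnothing$. By the last part of Theorem 4.5, there is an isomorphism $e$ over $S$ from $M$ onto a rank-cut $M'\subseteq M_\beta$.

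The rank-cuts $M'$ and $j(M')$ are comparable. If $M'\subseteq j(M')$, then $M'\subseteq\bigcap_nj^n(M_\beta)=S$, which is false. So $j(M')\subsetneq M'$, and $i=e^{-1}je$ witnesses (a′). ∎

The embedding in (a′) moves every ordinal above $S$ downwards. For if $i(\alpha)\ge\alpha$, then $\alpha$ lies in every $i^n(M)$.

The next lemma is a special case of [Gor18, Theorem 5.2.13]. We include the short proof.

**Lemma 6.2.** Let $M,N\models\mathrm{ZF}$ be countable and $\omega$-non-standard, each with cofinally many levels that are elementary submodels. Let $S$ be a strong elementary rank-cut of both, with $\mathrm{SSy}_S(M)=\mathrm{SSy}_S(N)$. Then $M\cong N$ over $S$.

*Proof.* By symmetry, it suffices to show the following. If $a$ and $b$ have the same type over $S$, and $a'\in M$, then $aa'$ and $bb'$ have the same type over $S$ for some $b'\in N$.

Choose $\lambda,\lambda'>S$ with $aa'\in M_\lambda\prec M$ and $b\in N_{\lambda'}\prec N$. Let $q\in N$ code the trace on $S$ of $\{\langle l,z\rangle:V_\lambda\models\varphi_l(aa',z)\}^M$, where $(\varphi_l)$ enumerates the formulae. For $k\in\omega^N$, let $g(k)$ be the supremum of the $\xi<\lambda'$ such that
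$$\exists y\in V_{\lambda'}\ \forall l<k\ \forall z\in V_\xi\ \big((V_{\lambda'}\models\varphi_l(by,z))\leftrightarrow\langle l,z\rangle\in q\big).$$

For standard $k$ and $\xi\in S$, this expresses a first-order property of $b$ with parameters in $S$, and $a$ has that property. So $g(k)>S$ for standard $k$. By strongness, one $\nu>S$ lies below all these values. By overspill in $\omega^N$, we have $g(k)>\nu$ for some non-standard $k$. A corresponding $y$ is the required $b'$. ∎

**Theorem 6.3 (Kaye–Kossak–Kotlarski-style).** Let $M\models\mathrm{ZF}$ be countable and recursively saturated, and let $S$ be a proper rank-initial substructure. Then $S$ is the fixed-point set of an automorphism of $M$ iff $S$ is a strong elementary rank-cut.

*Proof.* Suppose that $S=\mathrm{Fix}(i)$. Lemma 3.6 gives strongness. For any true existential statement with parameters in $S$, the least rank of a witness is fixed by $i$. So $S\prec M$ by the Tarski test.

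Conversely, $M$ is $\omega$-non-standard and has cofinally many elementary levels, by [Sch78]. Take $N$ from Corollary 5.5. By Theorem 5.1, $S$ is strong in $N$. By Lemma 6.2, $M\cong N$ over $S$, so the automorphism of $N$ transfers to $M$. ∎

We now drop the requirement that the fixed-point set be rank-initial. The proof below uses a cofinal extension by indiscernibles, in the manner of [PM79]. For other Borel complexity results on non-standard models, see [CK10].

**Theorem 6.4.** Let $M$ be a countable $\omega$-non-standard model of $\mathrm{KP}^{\mathcal P}$, or a countable non-standard model of $\mathrm{ZFC}$. Then
$$\{\mathrm{Fix}(i): i\text{ is a proper rank-initial self-embedding of }M\}$$
is a complete analytic subset of $2^M$ under Borel reductions. The same holds with "proper" omitted.

*Proof.* Both sets are analytic. For each countable linear order $L$ we construct $K_L\subseteq M$, and we show that it lies in either set iff $L$ has a fixed-point-free automorphism.

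*Step 1: homogeneous sets.* Let $W$ be the well-founded part of $M$. Fix a non-standard ordinal $\mu$, which we take to be an integer if $M$ is $\omega$-non-standard. Let $S$ be the rank-cut $\bigcup_{\xi\in W}M_{\mu+\xi}$. By Theorem 4.6, using either Example 4.8(a) or Separation, there is a rank-initial self-embedding $j$ over $S$ with $j(M)\subseteq M_\beta$ for some $\beta$.

Put $H_0=V_\mu$, and well-order it by some ${\lhd}\in S$. Identify $[H_0]^n$ with the set of increasing $n$-tuples. Call a subset $H\in M$ of $H_0$ *large* if $V_\nu$ injects into it for some non-standard $\nu$.

For each standard $n$ there is a standard $c$ with the following property for all non-standard $\nu\le\mu$: any colouring of $[V_{\nu+c}]^n$ by members of $V_{\nu+1}$ has a homogeneous set of size $|V_\nu|$. For finite $\nu$ this is Ramsey's theorem with the usual tower bounds. For infinite $\nu$ it is the Erdős–Rado theorem.

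So we can choose large sets $H_0\supseteq H_1\supseteq\cdots$ such that:

$(*)$ For each standard $n$ and each function $f\in M$ on $[H_0]^n$, there are $k$ and a non-standard $\nu$ such that $f(\vec x)\cap V_\nu$ is constant on $[H_k]^n$.

In particular, each subset of $[H_0]^n$ in $M$ includes or avoids some $[H_k]^n$.

*Step 2: the extension.* Let $M^L$ consist of the terms $f(c_{\vec l})$, where $\vec l$ is an increasing $n$-tuple from $L$ and $f\in M$ is a function on $[H_0]^n$. Declare an atomic formula true if, for some $k$, it holds in $M$ under every order-preserving substitution of members of $H_k$ for the $c_l$. Identify terms that are declared equal.

Łoś's theorem holds for $\Delta_0^{\mathcal P}$-formulae, because $H_0$ is finite in $M$ or $M$ satisfies Choice. Thus $M^L$ is a cofinal $\Delta_0^{\mathcal P}$-elementary extension of $M$. It satisfies $\mathrm R$, since the axioms have the form $\forall\vec x\,\exists y\,\delta$, and $M$ bounds $y$ on each $V_\gamma$.

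By $(*)$, each $u\in M^L$ has $u\cap V_\nu\in M$ for some non-standard $\nu\in M$. Hence $W$ is a rank-cut of $M^L$, with the same coded sets as in $M$.

We claim that the elements of $M^L$ lying in every $H_k$ are exactly the $c_l$. Suppose that $f(c_{\vec l})$ is another one. Choose $k$ so that $f(\vec x)\notin\vec x$ on $[H_k]^n$, and so that $H_k$ is homogeneous for each of the sets
$$Y_p=\{\vec z\in[H_0]^{n+1}:f(\vec z\setminus z_p)=z_p\}.$$
Some $\vec x\in[H_k]^n$ has $f(\vec x)\in H_k$, so some $Y_p$ includes $[H_k]^{n+1}$. This is impossible, since $z_p$ can be varied while the other coordinates stay fixed.

The $c_l$ are ordered by $\lhd$ like $L$, and none of them lies in $M$.

*Step 3: the set $K_L$.* By Lemma 4.3, $\beta\rightsquigarrow^+_\beta j(\beta)$ holds over $W$ with target $M$. By Step 2, it also holds with target $M^L$. Step 1 of the proof of Theorem 4.5 gives a rank-initial embedding $e:M\to M^L$ with $e(\beta)=j(\beta)$ and with image $M'\subseteq(M^L)_\beta$. Since $j(\beta)>S$, the image contains $\lhd$, all the $H_k$ and all the $c_l$. Put
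$$K_L=e^{-1}(\mathrm{Fix}(j)).$$

The structure $M^L$ and the relation $\rightsquigarrow^+_\beta$ are arithmetical in $L$ and one fixed real. So if we always take the first suitable element in the back-and-forth, the map $L\mapsto K_L$ is Borel.

*Step 4: from an embedding to an automorphism.* Suppose that $K_L=\mathrm{Fix}(i)$ for a rank-initial self-embedding $i$. Then $eie^{-1}$ fixes $\lhd$ and every $H_k$. It therefore permutes the members of each $H_k$, preserving $\lhd$. By Step 2 it induces an automorphism of $L$. This automorphism has no fixed point, because no $c_l$ lies in $M$.

*Step 5: from an automorphism to an embedding.* Let $\pi$ be a fixed-point-free automorphism of $L$. Define
$$J(f(c_{\vec l}))=j(f)(c_{\pi\vec l}).$$
Since $j$ fixes $[H_0]^n$ and all its subsets, $J$ is a well-defined embedding extending $j$. It is rank-initial, because every function on $[H_0]^n$ with values in some $V_{j(\gamma)}$ lies in $j(M)$. Also, $J(M')\subseteq(M^L)_{j(\beta)}\subsetneq M'$. So $e^{-1}Je$ is a proper rank-initial self-embedding of $M$. It remains to show that every fixed point of $J$ lies in $M$.

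Let $f(c_{\vec l})$ be fixed. The orbits of $\pi$ are infinite, so $\pi^r\vec l$ is disjoint from $\vec l$ for some $r$. Put $g=j^r(f)$. On some $H_k$ we have $f(\vec x)=g(\vec y)$ whenever $\vec x,\vec y$ are interleaved like $\vec l,\pi^r\vec l$. Increase $k$ so that $H_k$ is homogeneous for each of the sets
$$Z_p=\{\vec z\in[H_0]^{n+1}:f(\vec z\setminus z_p)=f(\vec z\setminus z_{p+1})\}.$$

In $H_k$ we can find two $n$-tuples that differ only in place $p$ and are both interleaved in this way with the same $\vec y$. So every $Z_p$ includes $[H_k]^{n+1}$. Any tuple in $[H_k]^n$ can be turned into the first $n$ members of $H_k$ by changing one coordinate at a time. Hence $f$ is constant on $[H_k]^n$, and $f(c_{\vec l})\in M$.

*Step 6: completeness.* Isomorphism of countable linear orders is a complete analytic relation [FS89]. For a non-empty linear order $A$, let $A^*=3+(\mathbb Q+2+\mathbb Q)\cdot A$. Given $A$ and $B$, put
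$$L=\cdots+A^*+A^*+B^*+B^*+\cdots.$$
If $A\cong B$, the shift is a fixed-point-free automorphism of $L$. Conversely, a fixed-point-free automorphism shifts the blocks of three consecutive points by a non-zero amount. So it matches a copy of $A^*$ with a copy of $B^*$, and the blocks of size two give $A\cong B$. ∎

In particular, no $\mathcal L_{\omega_1\omega}$-sentence about the pair $(M,K)$ expresses that $K$ is such a fixed-point set, even with constants for all elements of $M$.

## 7 What is left open?

Theorem 4.5 settles the existence of topless embeddings, and of all bounded rank-initial embeddings when the domain satisfies Collection. A model without Collection can have such an embedding only onto a level $N_\lambda$. We have not characterized when that happens.

Theorem 5.6 produces one automorphism, whereas Gaifman's construction is functorial in a linear order. Our argument does not give that stronger conclusion.

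**Question 7.1.** Does the functorial theorem [Gor18, Theorem 5.1.6] have a version for $\mathrm{GB}+\mathrm{TP}$ without Choice?

**Question 7.2.** Does Theorem 6.4 hold for countable non-standard $\omega$-models of $\mathrm{ZF}$?
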